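\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
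\newtheorem*{rem}{Remark}

\title{The limiting point processes between modified permutation matrices and the Circular Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be a uniform random permutation matrix with independent uniform phases in place of its ones, and let $V_n$ be an arbitrary unitary matrix. We determine all the point processes which arise as limits of the rescaled eigenangles of $V_nM_n$. Apart from the sine process, they form a family indexed by a unitary operator and a non-negative number. This family contains the Poisson--Dirichlet union of lattices obtained for $V_n=1$. For each of its members, the number of points in an interval of length $A$ is asymptotically normal with variance $\frac16\log A+\mathcal O(1)$. We also classify the extreme probability measures on virtual isometries which are invariant under left and right multiplication by modified permutation matrices. The main tool is a contraction property of the natural projection from $\UU(n)$ to $\UU(n-1)$.
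\end{abstract}

\section{Introduction}

\subsection{Spectrum of modified permutation matrices and of their perturbations}

Wieand \cite{W00,W03} proved a central limit theorem, with logarithmic variance, for the number of eigenvalues in an arc of a uniform permutation matrix. She did the same for the \emph{modified} permutation matrix $M_n$, whose non-zero entries are independent uniform phases. Mesoscopic arcs are treated in \cite{Ba16}. The matrix $M_n$ is a Haar element of the subgroup $\G_n=S^1\wr\mathfrak S_n$ of $\UU(n)$. A Haar element of $\UU(n)$ obeys a similar theorem, although the two spectra have little in common locally. This paper describes what lies between them.

\subsubsection*{Microscopic scale}

For $U\in\UU(n)$, let
\[
\tau(U)=\sum_{\theta\in\R:\ \ee^{\ii\theta}\text{ eigenvalue of }U}\delta_{n\theta/2\pi},
\]
with multiplicities. Convergence of point processes refers to the vague topology. Let $(y_j)$ follow the Poisson--Dirichlet distribution of parameter $1$, let the $\Phi_j$ be uniform on $[0,1)$, independent of each other and of $(y_j)$, and set
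$\widetilde\tau_\infty=\sum_{j\ge1}\sum_{k\in\Z}\delta_{(k+\Phi_j)/y_j}$.

\begin{prop}[Najnudel and Nikeghbali \cite{NN}; Bahier \cite{Ba18}]\label{prop:known}
The process $\tau(M_n)$ converges in law to $\widetilde\tau_\infty$. Moreover,
\[
\frac{\widetilde\tau_\infty((0,A])-A}{\sqrt{\frac16\log A}}\ \xrightarrow[A\to\infty]{d}\ \mathcal N(0,1).
\]
\end{prop}

For a Haar element of $\UU(n)$, the limit is the sine process. Its counts are also asymptotically normal, but their variance is equivalent to $\pi^{-2}\log A$ \cite{CL}.

Both ensembles are invariant under multiplication by $\G_n$. Every random unitary matrix with this invariance is a mixture of matrices $VM_n$ with $V$ deterministic. We therefore ask for all the possible limits of $\tau(V_nM_n)$.

Unitary matrices with random phases are the usual model for quantum graphs \cite{KS,Ta}. When $V_n$ is block diagonal, $V_nM_n$ describes a random directed graph whose vertices scatter according to the blocks, and sine statistics are expected if the scattering is strong. On the Hermitian side, bulk universality for random regular graphs was obtained recently \cite{OAI,HHW}; the second of these works uses the loop equations of \cite{BH}. We do not use these results. Our main concern is the opposite regime of weak scattering, where new limits appear.

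\subsubsection*{Virtual isometries}

Write an $n\times n$ matrix in blocks, the first one of size $m\times m$, and define
\begin{equation}\label{eq:proj}
U=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},\qquad
\Upsilon_m(U)=\mathsf A+\mathsf B(1-\mathsf D)^{-1}\mathsf C,\qquad
\Psi_m(U)=\begin{pmatrix}1\\(1-\mathsf D)^{-1}\mathsf C\end{pmatrix}.
\end{equation}
The projection $\Upsilon_m$, studied by Neretin \cite{Ne}, maps $\UU(n)$ to $\UU(m)$. On $\G_n$ it erases $m+1,\dots,n$ from the cycles. A \textbf{virtual isometry} \cite{Ne,BNN} is a sequence $(U_m)_{m\ge1}$ with $U_m\in\UU(m)$ and $\Upsilon_m(U_{m+1})=U_m$.

The laws of virtual isometries which are invariant under unitary conjugation were classified, through the Cayley transform, by Pickrell \cite{Pi} and by Olshanski and Vershik \cite{OV}. Borodin and Olshanski \cite{BO} found the sine process in the ergodic decomposition of the Haar measure. Our question leads to a different symmetry. We call a random element of $\UU(m)$ \textbf{bi-invariant} if its law is invariant under left and right multiplication by $\G_m$. A law on virtual isometries is bi-invariant if all its marginals are.

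\subsection{Main results and outline of the paper}

We write $\|\cdot\|$ for the Euclidean norm of vectors and the (unnormalized) Hilbert--Schmidt norm of matrices. For $V\in\UU(n)$ set
\[
Q(V)=\sum_{i,j}|V_{ij}|^4,\qquad \Delta(V)=n-Q(V)=\sum_{i,j}|V_{ij}|^2(1-|V_{ij}|^2).
\]
Then
\begin{equation}\label{eq:dist}
\tfrac12\Delta(V)\le\min_{N\in\G_n}\|V-N\|^2\le4\Delta(V).
\end{equation}
The first inequality follows from $1-a^4\le4(1-a)$. For the second, match each row having an entry of squared modulus larger than $\frac12$ with the column of that entry, and match the other rows arbitrarily.

\begin{defn}
A \textbf{parameter} is a pair $\omega=(W,t)$, where $t\ge0$ and $W$ is a unitary operator on $\ell^2(\mathcal S)\oplus\mathcal E$ with $\|W-1\|<\infty$. Here $\mathcal S$ is an at most countable set and $\mathcal E$ is a separable Hilbert space; both may be trivial. The canonical basis vectors of $\ell^2(\mathcal S)$ are called \emph{sites}, and the vectors of a fixed orthonormal basis of $\mathcal E$ are called \emph{modes}. We enumerate the set $\mathcal B$ of sites and modes, and let $\mathcal B_r$ consist of its first $r$ elements.

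The parameter is \emph{reduced} if no coefficient of $W$ between two sites (equal or not) has modulus one, and $W$ fixes no non-zero vector of $\mathcal E$. Two parameters are \emph{equivalent} if $t=t'$ and
\[
W'=(N\oplus O)\,W\,(N'\oplus O)^{-1},
\]
where $N,N',O$ are unitary, and $N,N'$ send sites to multiples of sites.
\end{defn}

By a \emph{coordinate vector} of $\C^n$ we mean a canonical basis vector times a phase. Sequences may be indexed by any infinite set of integers.

\begin{defn}
We write $V_n\to\omega$ if there are $N_n,N_n'\in\G_n$, vectors $x^{(n)}\in\C^n$ for $x\in\mathcal B$, and Hermitian matrices $H_n$ with zero diagonal, such that:
\begin{enumerate}[label=(\alph*)]
\item $\langle x^{(n)},y^{(n)}\rangle\to\delta_{xy}$; for a site, $x^{(n)}$ is eventually a coordinate vector; for a mode, $\|x^{(n)}\|_\infty\to0$;
\item $\|H_n\|_\op\to0$ and $\|H_n\|^2\to t$;
\item $\displaystyle\lim_{r\to\infty}\limsup_{n\to\infty}\Big\|N_nV_nN_n'-1-\ii H_n-\sum_{x,y\in\mathcal B_r}(W-1)_{xy}\,x^{(n)}y^{(n)*}\Big\|=0$.
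\end{enumerate}
\end{defn}

This does not depend on the basis of $\mathcal E$. Indeed, any $v\in\mathcal E$ can be represented by $\sum_{x\in\mathcal B_{r_n}}\langle x,v\rangle x^{(n)}$ with $r_n\to\infty$ slowly.

\begin{thm}\label{thm:limits}
To each parameter $\omega$ corresponds a stationary point process $\tau^\omega$, in such a way that the following holds for every sequence $V_n\in\UU(n)$.
\begin{enumerate}[label=(\roman*)]
\item If $V_n\to\omega$, then $\tau(V_nM_n)$ converges in law to $\tau^\omega$.
\item If $\Delta(V_n)$ is bounded, then a subsequence converges to a reduced parameter.
\item If $\Delta(V_n)\to\infty$, then $\tau(V_nM_n)$ converges in law to the sine process.
\end{enumerate}
Moreover, every parameter is the limit of some sequence. Hence the possible limits of $\tau(V_nM_n)$ are exactly the processes $\tau^\omega$ and the sine process.
\end{thm}

\begin{rem}
Each ingredient of a parameter has a simple meaning.
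\begin{itemize}
\item Sites are point scatterers. Take $V_n=W\oplus1$ with $W\in\UU(r)$ fixed. The cycles of $M_n$ avoiding $\{1,\dots,r\}$ keep their lattices of eigenangles. The other cycles are cut into $r$ arcs, of lengths $np_1,\dots,np_r$, and reconnected through $W$. They contribute the zeros of $x\mapsto\det\big(1-\Upsilon_r(M_n)\operatorname{diag}(\ee^{-2\ii\pi p_ax})\,W\big)$.
\item Modes are delocalized perturbations of rank one, such as the reflection along $(1,\dots,1)$.
\item The number $t$ is a time for Dyson's Brownian motion. It is obtained from $V_n=\exp(\ii\sqrt t\,G/n)$, where $G$ is a GUE matrix with $\E|G_{ij}|^2=1$. It is also obtained from many disjoint plane rotations with small angles.
\end{itemize}
Theorem~\ref{thm:limits} says that there is no other mechanism. Formulas \eqref{eq:Y} and \eqref{eq:char} below describe the general case.
\end{rem}

The central limit theorem of Proposition~\ref{prop:known} holds for the whole family, with the same constant.

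\begin{thm}\label{thm:clt}
\begin{enumerate}[label=(\roman*)]
\item For every parameter $\omega$ we have $\E\,\tau^\omega((0,A])=A$ and, as $A\to\infty$,
\[
\Var\tau^\omega((0,A])=\frac16\log A+\mathcal O_\omega(1),\qquad
\frac{\tau^\omega((0,A])-A}{\sqrt{\frac16\log A}}\xrightarrow{d}\mathcal N(0,1).
\]
\item The process $\tau(V_nM_n)$ converges in law to $\widetilde\tau_\infty$ if and only if $\Delta(V_n)\to0$. It converges in law to the sine process if and only if $\Delta(V_n)\to\infty$.
\end{enumerate}
\end{thm}

Thus, for the limits in Theorem~\ref{thm:limits}, the constant in front of $\log A$ is either $1/6$ or $1/\pi^2$. Behind both theorems lies the following classification.

\begin{thm}\label{thm:extreme}
To each parameter $\omega$ corresponds a bi-invariant law $\mu_\omega$ on virtual isometries, under which $\tau(U_m)$ converges in probability to a copy of $\tau^\omega$.
\begin{enumerate}[label=(\roman*)]
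\item The extreme bi-invariant laws are exactly the Haar measure and the $\mu_\omega$ with $\omega$ reduced. Every bi-invariant law is a mixture of these.
\item Two reduced parameters give the same law if and only if they are equivalent.
\item Let $U^{(n)}\in\UU(n)$ be random, with laws invariant under right multiplication by $\G_n$. Then every subsequential limit in law of $\tau(U^{(n)})$ is a mixture of the sine process and the $\tau^\omega$.
\end{enumerate}
\end{thm}

We treat only uniform permutations (Ewens parameter $1$), and the phases are essential to the proofs. Point (ii) concerns the laws $\mu_\omega$; we do not decide when two inequivalent parameters give the same point process.

Section~\ref{sec:proj} contains the contraction property, and shows that $\tau(U)$ can be read from $\Upsilon_L(U)$ with $L$ large but fixed. Section~\ref{sec:far} treats the case $\Delta(V_n)\to\infty$. Section~\ref{sec:near} treats the bounded case and completes the proof of Theorem~\ref{thm:limits}. Theorems~\ref{thm:clt} and~\ref{thm:extreme} are proved in Sections~\ref{sec:count} and~\ref{sec:extreme}. Three technical lemmas are proved in the Appendix. The letter $C$ denotes constants which may change from line to line.

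\section{Two properties of the projections}\label{sec:proj}

The matrix $U\Psi_m(U)$ is obtained from $\Psi_m(U)$ by replacing the top block with $\Upsilon_m(U)$. Together with the Schur complement formula, this gives the following facts whenever the inverses exist.
\begin{itemize}
\item For $L\le m$, we have $\Upsilon_L\circ\Upsilon_m=\Upsilon_L$ and $\Psi_L(U)=\Psi_m(U)\Psi_L(\Upsilon_mU)$.
\item The map $\Upsilon_m$ commutes with left and right multiplication by $\UU(m)\subset\UU(n)$. It does not increase the operator norm of a contraction.
\item The top left $m\times m$ corner of $(1-U)^{-1}$ is $(1-\Upsilon_mU)^{-1}$, and $\det(1-U)=\det(1-\mathsf D)\det(1-\Upsilon_mU)$.
\end{itemize}

The law of a bi-invariant $U$ is invariant under rotations $U\mapsto\ee^{\ii\theta}U$, so all these inverses exist almost surely. We write $U_m=\Upsilon_m(U)$; this matrix is again bi-invariant. A sequence of bi-invariant $U^{(n)}\in\UU(n)$ \emph{converges projectively} to a law $\mu$ on virtual isometries if, for each $m$, $U^{(n)}_m$ converges in law to the $m$-th marginal of $\mu$. By compactness and the almost sure continuity of $\Upsilon_m$, every such sequence has a subsequence which converges projectively to a bi-invariant law.

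For $V\in\UU(n)$, let $[V]=NVN'$, where $N,N'$ are independent Haar elements of $\G_n$. This matrix is bi-invariant, and $\tau([V])$ has the law of $\tau(VM_n)$. For $V\in\UU(m)$, the matrix $\Upsilon_{m-1}([V])$ has the law of $[V']$, where
\begin{equation}\label{eq:close}
V'_{kl}=V_{kl}+w\,V_{kj}V_{il}\quad(k\ne i,\ l\ne j),\qquad w=\frac{\zeta}{1-\zeta V_{ij}}.
\end{equation}
Here $i,j\in\{1,\dots,m\}$ and $\zeta\in S^1$ are independent and uniform. We say that $V'$ is obtained by \emph{closing $V$ along $(i,j,\zeta)$}: the $i$-th output of $V$ is multiplied by $\zeta$ and fed into the $j$-th input. If $|V_{ij}|<1$, then $w=\sum_{k\ge1}\zeta^kV_{ij}^{k-1}$ has mean zero in $\zeta$. If $|V_{ij}|=1$, the second term in \eqref{eq:close} vanishes.

\subsection{Contraction}

Let $d_2$ be the quadratic Wasserstein distance, for $\|\cdot\|$, between the laws of two random matrices. The map $\Upsilon_L$ is far from Lipschitz, but it contracts $d_2$ once the phases are random.

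\begin{lem}\label{lem:contr}
Let $X,\widetilde X$ be random elements of $\UU(m)$ whose laws are invariant under multiplication of the last $m-L$ rows by arbitrary phases. Then
$d_2(\Upsilon_LX,\Upsilon_L\widetilde X)\le d_2(X,\widetilde X)$.
\end{lem}

\begin{proof}
By induction we may take $L=m-1$. Condition on the value $(V,\widetilde V)$ of an optimal coupling, and close both matrices along $(m,m,\zeta)$. Multiplying the last row and the last column of $\widetilde V$ by two phases only rotates $\zeta$, so it preserves the law of $\widetilde V'$. Choose these phases to minimize $\|V-\widetilde V\|$. Then
\[
\alpha=\sum_k\overline{V_{km}}\widetilde V_{km}\qquad\text{and}\qquad\beta=\sum_l\overline{V_{ml}}\widetilde V_{ml}
\]
are real and at most $1$. Put $u=\overline{V_{mm}}\widetilde V_{mm}$. If $u=1$, then $V',\widetilde V'$ are corners of $V,\widetilde V$ and there is nothing to prove. Otherwise, expanding $w$ and $\widetilde w$ in powers of $\zeta$ gives
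\begin{align*}
\E\Tr(V'^*\widetilde V')&=\Tr(V^*\widetilde V)-(\alpha+\beta-u)+\frac{(\alpha-u)(\beta-u)}{1-u}\\
&=\Tr(V^*\widetilde V)-1+\frac{(1-\alpha)(1-\beta)}{1-u}.
\end{align*}
Since $|u|\le1$, we conclude that
\[
\E\|V'-\widetilde V'\|^2=\|V-\widetilde V\|^2-2(1-\alpha)(1-\beta)\re\frac1{1-u}\le\|V-\widetilde V\|^2.\qedhere
\]
\end{proof}

\subsection{Reading the eigenangles from a projection}

Let $\mathcal C(U)=-\ii(1+U)(1-U)^{-1}$. This Hermitian matrix has eigenvalues $\cot(\theta/2)$, and its $L\times L$ corner is $\mathcal C(U_L)$. For a Hermitian $X$, let $\lambda(X)\in c_0(\Z\setminus\{0\})$ list its positive and its negative eigenvalues, each by decreasing modulus and padded with zeros. Weyl's inequality gives $\|\lambda(X)-\lambda(Y)\|_\infty\le\|X-Y\|_\op$. The next result is the analog, for our symmetry, of the convergence of rescaled eigenvalues of corners in \cite{OV,BO}.

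\begin{prop}\label{prop:transfer}
For every $\eps>0$,
\[
\PP\big(\|\lambda(\mathcal C(U)/n)-\lambda(\mathcal C(U_L)/L)\|_\infty>\eps\big)\xrightarrow[L\to\infty]{}0,
\]
uniformly over $n\ge L$ and over bi-invariant $U\in\UU(n)$.
\end{prop}

\begin{proof}
\emph{Resolvent bounds.} Let $1\le\eta\le n/2$, $r=1-\eta/n$ and $F=(1+rU)(1-rU)^{-1}$. By rotation invariance, $\E\|(1-rU)^{-1}\|^2=n/(1-r^2)$. The off-diagonal entries have the same law, so
\[
\E|((1-rU)^{-1})_{12}|^2\le2/\eta.
\]
With $S=\Upsilon_2(rU)$, the left side equals $\sum_k\E|(S^k)_{12}|^2\ge\E|S_{12}|^2$. By bi-invariance the four entries of $S$ have the same law. Hence $f=\Upsilon_1(S)$ satisfies $\E|f|^2\le\E\|S\|^2\le8/\eta$.

Now $F_{11}=(1+f)/(1-f)$, and the argument of $f$ is uniform given $|f|$. Given $|f|$, the positive variable $\re F_{11}$ has mean $1$, and it equals $1+\mathcal O(|f|)$ if $|f|\le\frac12$. Also, $|F_{11}|>s\ge4$ forces $|f|>\frac12$ and $|\arg f|\le C/s$. Therefore
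\begin{equation}\label{eq:local}
\E|F_{12}|^2\le\frac8\eta,\qquad\E|\re F_{11}-1|\le\frac C{\sqrt\eta},\qquad\PP(|F_{11}|>s)\le\frac C{s\eta}\quad(s\ge4).
\end{equation}

\emph{Uniform integrability.} Write the eigenangles as $2\pi x/n$ with $|x|\le n/2$. By rotation invariance the points $x$ have intensity $1$. Let $\Pi$ be the spectral projection on $|x|\le R$, and put $w_i=n\Pi_{ii}$.

For $R\le\eta\le n/2$, the interval $[-\eta,\eta]$ contains $\lfloor\eta/R\rfloor$ disjoint intervals of length $2R$. Each gives a weight $w^{(k)}$ with the law of $w_1$. The Poisson kernel is at least $n/(C_1\eta)$ on $|x|\le\eta$, with $C_1=1+4\pi^2$. So $\sum_kw^{(k)}\le C_1\eta\re F_{11}$, and
\[
\sum_k(w^{(k)}-C_1\eta)_+\le C_1\eta\,|\re F_{11}-1|.
\]
By \eqref{eq:local}, $\E(w_1-C_1\eta)_+\le CR/\sqrt\eta$. This bound is trivial for $\eta>n/2$. Thus, for fixed $R$,
\begin{equation}\label{eq:UI}
\E(w_1-T)_+\to0\quad\text{as }T\to\infty,\text{ uniformly in }n\text{ and }U.
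\end{equation}

\emph{Removing the distant eigenvalues.} We have $\mathcal C(U)=\im F+h(U)$, where
\[
h(\ee^{\ii\theta})=\cot(\theta/2)\frac{(1-r)^2}{|1-r\ee^{\ii\theta}|^2},\qquad
\frac{|h(\ee^{2\ii\pi x/n})|}n\le C\min\Big(\frac1{|x|},\frac{\eta^2}{|x|^3}\Big).
\]
First, $\|F\|_\op/n\le2/\eta$. The operator norm of the $L\times L$ corner of $F$ is at most its largest diagonal entry in modulus, plus the Hilbert--Schmidt norm of its off-diagonal part. By \eqref{eq:local}, for $\eps<1$ and $L$ large, it exceeds $\eps L$ with probability at most $C/(\eps^2\eta)$.

Next, the positive matrix $|h|(U)(1-\Pi)$ has diagonal entries of mean at most $C\eta^2/R^2$. This quantity therefore bounds the expected operator norm of $h(U)(1-\Pi)/n$. It also bounds that of the corner of $h(U)(1-\Pi)/L$.

Choosing $\eta$ large and then $R$ large, we may thus replace $\mathcal C(U)$ with $h(U)\Pi$, both in the whole matrix and in the corner.

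\emph{Sampling.} Write $h(U)\Pi/n=XDX^*$, where the columns of $X$ form an orthonormal basis of the range of $\Pi$. The variable $\|D\|_\op\le C/\min|x|$ is tight, uniformly. Let $X_i$ be the rows of $X$, and put $\Gamma=\frac nL\sum_{i\le L}X_i^*X_i$. The corner of $h(U)\Pi/L$ has the same non-zero eigenvalues as $\Gamma^{1/2}D\Gamma^{1/2}$.

Conjugate $U$ by an independent uniform permutation. Then $\Gamma$ is the mean of $L$ samples without replacement from the matrices $nX_i^*X_i$. These have norms $w_i$ and their average is the identity. Truncating their norms at $T$ gives
\[
\E\|\Gamma-1\|\le T/\sqrt L+2\,\E(w_1-T)_+ .
\]
We conclude by \eqref{eq:UI} and Weyl's inequality.
\end{proof}

\begin{cor}\label{cor:transfer}
Under a bi-invariant law $\mu$ on virtual isometries, $\tau(U_m)$ converges in probability to a stationary point process $\tau_\mu$. If bi-invariant matrices $U^{(n)}$ converge projectively to $\mu$, then $\tau(U^{(n)})$ converges in law to $\tau_\mu$.
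\end{cor}

\begin{proof}
By Proposition~\ref{prop:transfer}, $\lambda(\mathcal C(U_m)/m)$ is Cauchy in probability. Call its limit $\lambda$, and set $\tau_\mu=\sum_{\lambda_k\ne0}\delta_{1/(\pi\lambda_k)}$. Letting $n$ and then $L$ tend to infinity, the same proposition shows that $\lambda(\mathcal C(U^{(n)})/n)$ converges in law to $\lambda$. Finally, a point $x$ of $\tau(U)$ corresponds to the eigenvalue $\cot(\pi x/n)/n$ of $\mathcal C(U)/n$. So convergence in $c_0$ implies vague convergence. Stationarity passes to the limit.
\end{proof}

\section{Matrices far from the modified permutation matrices}\label{sec:far}

We show here that $[V_n]$ converges projectively to the Haar measure if $\Delta(V_n)\to\infty$. The first lemma, proved in the Appendix, says that $[V]_m$ has small entries when $1\ll m\ll\Delta(V)$.

\begin{lem}\label{lem:Delta}
There are absolute constants $C_0,C$ such that, with $g=1/(\Delta+2C_0)$, for all $V\in\UU(n)$ and $m\le n$,
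\[
\E\,g([V]_m)\le\ee^{C/m}\Big(g(V)+\frac1m\Big),\qquad\E\,Q([V]_m)\le C\big(1+m^2g(V)\big).
\]
\end{lem}

The second lemma says that approximate eigenvectors then look Gaussian. The idea of proving such a statement by counting approximate eigenvectors comes from the work of Backhausz and Szegedy on random regular graphs \cite{BS}. In our setting a comparison of volumes is enough. Below, $Z$ is a standard complex Gaussian variable and $\mathcal K_T=\{y\in\C^m:\|y\|_\infty\le T\}$.

\begin{lem}\label{lem:gauss}
Let $f:\C\to\R$ be radial and $1$-Lipschitz, with bounded derivatives up to order three. Let $T\ge1$ and $\eps\in(0,1)$. There is $\delta>0$ with the following property. If $V_m\in\UU(m)$ and $Q(V_m)=o(m)$, then with probability at least $1-\eps-o(1)$, every $\varphi\in\C^m$ with
\[
\|M_mV_m\varphi-\varphi\|\le\delta\sqrt m,\qquad\operatorname{dist}(\varphi,\mathcal K_T)\le\eps\sqrt m
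\]
satisfies $\big|\frac1m\sum_kf(\varphi_k)-\E f(\|\varphi\|Z/\sqrt m)\big|\le8\eps$.
\end{lem}

\begin{proof}
Drop the index $m$. The function $\Theta(y)=\frac1m\sum_kf((Vy)_k)-\E f(\|y\|Z/\sqrt m)$ is $2/\sqrt m$-Lipschitz.

\emph{Concentration.} There is $c=c(f,T,\eps)>0$ such that, for $m$ large,
\begin{equation}\label{eq:conc}
\PP(|\Theta(My)|>\eps)\le\ee^{-cm}\qquad\text{for all }y\in\mathcal K_T.
\end{equation}
Indeed, write $(My)_l=\zeta_ly_{\sigma(l)}$. Given $\sigma$, the variable $\Theta(My)$ is a $T/\sqrt m$-Lipschitz function of independent uniform angles, so it concentrates at speed $m$ \cite{Le}. Put $v=\|y\|^2/m$, $v_k=\sum_l|V_{kl}|^2|y_{\sigma(l)}|^2$ and $D=\frac1m\sum_k|v_k-v|$. Replacing the $\zeta_l$ one by one with Gaussian variables gives
\[
\big|\E[\Theta(My)\mid\sigma]\big|\le\frac{C_fT^3}m\sum_{k,l}|V_{kl}|^3+\sqrt D\le C_fT^3\sqrt{Q/m}+\sqrt D.
\]
We have $\E D\le T^2\sqrt{2Q/m}=o(1)$, and a transposition changes $D$ by at most $2T^2/m$. Maurey's concentration inequality on $\mathfrak S_m$ \cite{Le} now gives \eqref{eq:conc}.

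Let $\mathcal A$ be the set of $y$ with $\operatorname{dist}(y,\mathcal K_T)\le2\eps\sqrt m$ and $|\Theta(y)|>5\eps$. By \eqref{eq:conc}, $\PP(My\in\mathcal A)\le\ee^{-cm}$ for every $y\in\C^m$.

\emph{Upper bound on a volume.} Fix $\eta>0$ with $(1+2\eta)^2\le\ee^{c/2}$. For $r<1$ put $\delta=1-r$ and $\rho^2=\eps^3(1-r^2)m/2$. Fix $r$ so close to $1$ that $\delta\le\eps$ and $3T\delta\sqrt m\le\eta\rho$. Let $X=1-rMV$, and let $B_\rho$ be the centered ball of radius $\rho$.

Round down the moduli of the coordinates to multiples of $\eta\rho/\sqrt m$, and sort them. This gives a set $\mathcal N$ of $\ee^{\mathcal O(\sqrt m)}$ vectors such that every point of $B_{3T\sqrt m}$ is within $\eta\rho$ of $\G_m\mathcal N$. Apply this to $rVy$ for $y\in\mathcal A$, and use $\|Xy\|=\|M^{-1}y-rVy\|$:
\begin{align}
\E\Vol\{y\in\mathcal A:\|Xy\|\le(1+\eta)\rho\}
&\le\sum_{z\in\mathcal N}\int_{\mathcal A}\PP\big(\|My-z\|\le(1+2\eta)\rho\big)\,\mathrm dy\notag\\
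&=\sum_{z\in\mathcal N}\int_{z+B_{(1+2\eta)\rho}}\PP(M^{-1}y\in\mathcal A)\,\mathrm dy\notag\\
&\le\ee^{-cm/2+o(m)}\Vol B_\rho.\label{eq:vol}
\end{align}

\emph{Lower bound.} Because of the phases, the principal minors of $MV$ are orthogonal in $L^2$. By the Cauchy--Binet formula, those of size $k$ have second moment $\binom mk^{-1}$. Hence $\E|\det X|^2\le1/(1-r^2)$. Also $\E\|X^{-1}\|^2=m/(1-r^2)$. So with probability at least $1-\eps-o(1)$, we have both
\[
2|\det X|^2\le\ee^{cm/4}\qquad\text{and}\qquad\|X^{-1}\|^2\le\frac m{\eps(1-r^2)}.
\]
On this event, a uniform point of the ellipsoid $X^{-1}B_\rho$ has mean squared norm at most $\eps^2m/2$. The set $E=X^{-1}B_\rho\cap B_{\eps\sqrt m}$ is then at least half of the ellipsoid, so $\Vol E\ge\ee^{-cm/4}\Vol B_\rho$.

Suppose that $\varphi$ is as in the statement and $|\Theta(\varphi)|>7\eps$. Then $\|X\varphi\|\le3T\delta\sqrt m\le\eta\rho$, so $\varphi+E$ lies in the set measured in \eqref{eq:vol}. By Markov's inequality, this happens on our event with probability $o(1)$.

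Finally, $f$ is radial, so its average over the coordinates is the same for $V\varphi$ and $MV\varphi$. This average differs from the one for $\varphi$ by at most $\delta\le\eps$.
\end{proof}

\begin{prop}\label{prop:haar}
If $\Delta(V_n)\to\infty$, then $[V_n]$ converges projectively to the Haar measure.
\end{prop}

\begin{proof}
Let $(U_m)$ follow a subsequential projective limit. By Lemma~\ref{lem:Delta}, $\E Q(U_m)\le C$ for all $m$.

Fix $L$. For $k>L$, the $k$-th row $\psi_k\in\C^L$ of $\Psi_L(U_m)$ does not depend on $m\ge k$. Conjugation by modified permutations of the indices larger than $L$ fixes $U_L$, and it permutes and rephases these rows. By de Finetti's theorem, they are independent with common law $\nu$ given $(U_L,\nu)$, where $\nu$ is a random rotation invariant law. With $a=(U_{L+1})_{L+1,L+1}$, whose argument is uniform,
\[
\E\|\psi_{L+1}\|^2=\E\frac{1-|a|^2}{|1-a|^2}\le1.
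\]

Fix a column vector $\xi\in\C^L$, and let $\varphi=\Psi_L(U_m)\xi$. Then $\|U_m\varphi-\varphi\|\le2\|\xi\|$. By the law of large numbers, if $T$ is large then $\operatorname{dist}(\varphi,\mathcal K_T)\le\eps\sqrt m$ with probability at least $1-\eps-o(1)$. The matrix $U_m$ has the law of $M_mU_m$ with $M_m$ independent, so Lemma~\ref{lem:gauss} applies. Take for $f$ suitable multiples of $\ee^{-s|z|^2}$, with $s>0$ rational. Letting $m\to\infty$ and then $\eps\to0$, we find that $\psi\xi$ is a centered circular Gaussian variable under $\nu$, almost surely. This holds for a countable dense set of $\xi$. Hence $\nu$ is almost surely a centered circular Gaussian law.

Now fix $d$ and $O\in\UU(d)$. Let $\psi$ be the $d\times L$ matrix with rows $\psi_{L+1},\dots,\psi_{L+d}$. We have shown that $(U_L,O\psi)$ has the law of $(U_L,\psi)$. Write $U_{L+d}$ in blocks as in \eqref{eq:proj}. The identity $U_{L+d}\binom1\psi=\binom{U_L}\psi$ and unitarity give
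\[
\mathsf C=(1-\mathsf D)\psi,\qquad\mathsf B=U_L\psi^*(1-\mathsf D),\qquad\mathsf A=U_L-\mathsf B\psi.
\]
Moreover $\E\|\mathsf D\|^2=d^2/(L+d)$, and $\|\psi\|_\op\le2$ when $\|\mathsf D\|\le\frac12$. So $U_{L+d}$ is a function of $(U_L,\psi)$, up to an error whose norm tends to $0$ in probability as $L\to\infty$.

The conjugate of $U_{L+d}$ by $1\oplus O$ satisfies the same relations, with the pair $(U_L,O\psi)$. Couple the two matrices so that their pairs coincide. Their difference then tends to $0$ in probability. It has rank at most $d$, so its norm is at most $2\sqrt d$. Their $d_2$ distance therefore tends to $0$.

Move the last $d$ indices to the front and apply Lemma~\ref{lem:contr}. We get $d_2(U_d,OU_dO^{-1})=0$. The law of $U_d$ is thus invariant under conjugation, and under left multiplication by diagonal unitary matrices. It is then invariant under all left multiplications, so it is the Haar measure.
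\end{proof}

\section{Matrices at bounded distance. Proof of Theorem~\ref{thm:limits}}\label{sec:near}

\subsection{Linearization of the projection}

If $1+K$ is unitary, then $\|K\|^2=-2\re\Tr K$ and $\|Ke_i\|=\|K^*e_i\|$. Let $V\in\UU(n)$ satisfy $|\Tr(V-1)|\le b$. With $N,N'$ independent Haar elements of $\G_n$, consider the coupling
\begin{equation}\label{eq:coupling}
U=NVN',\quad M=NN',\qquad K_m=M_m^{-1}U_m-1,\quad\widehat K_m=\Psi_m(M)^*K_n\Psi_m(M).
\end{equation}
Here $M_m=\Upsilon_m(M)$ is a Haar element of $\G_m$, and $K_n=N'^{-1}(V-1)N'$ is independent of $M$. Left multiplication of $(U,M)$ by $\G_m$ preserves $\widehat K_m$, so $\widehat K_m$ is independent of $M_m$.

Let $\mathcal F_m$ be the $\sigma$-algebra of events invariant under $(U,M)\mapsto(N_1UN_2,N_1MN_2)$ for $N_1,N_2\in\G_m$. Then $\mathcal F_n\subset\mathcal F_{n-1}\subset\dots\subset\mathcal F_0$, and conditioning on $\mathcal F_m$ means averaging over $N_1,N_2$. This action conjugates $K_m$ and $\widehat K_m$ by $N_2$. To study conjugation invariant quantities given $\mathcal F_m$, we may therefore close $1+K_m$ and the identity matrix along the same uniform $(i,j,\zeta)$.

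\begin{lem}\label{lem:lin}
For $1\le m\le n$, we have $\E|\Tr K_m|^4\le C_b$ and $\E\|K_m-\widehat K_m\|^2\le C_b\,m^{-1/2}$, where $C_b$ depends only on $b$.
\end{lem}

\begin{proof}
Write $K=K_m$, $T=-\Tr K$ and $k_i=\|Ke_i\|$. Let $\E'$ be the average over $(i,j,\zeta)$.

\emph{One step.} Let $S$ be the $m\times(m-1)$ matrix with columns indexed by $l\ne j$, defined by $Se_l=e_l+\zeta\delta_{li}e_j$. Put $\Lambda X=S^*XS$. Up to a common conjugation,
\begin{equation}\label{eq:step}
\widehat K_{m-1}=\Lambda\widehat K_m,\qquad K_{m-1}=\Lambda K+R,\qquad R=w\,S^*Ke_je_i^*KS,
\end{equation}
where $w$ is given by \eqref{eq:close} for the matrix $1+K$. The first formula is the composition rule for $\Psi$. For $i=j$, the second is \eqref{eq:close}.

For $i\ne j$, take $x$ supported off $j$. In the closed system, the full input of $1+K$ is $x+ye_j=Sx+ze_j$, where $y$ is $\zeta$ times the $i$-th output. This condition gives $z=w(KSx)_i$. Let $o=(1+K)(x+ye_j)$, so that $o_i=\bar\zeta y$. Applying the inverse of the closed identity matrix to the remaining outputs gives $S^*o-o_ie_i=x+S^*K(Sx+ze_j)$. This proves \eqref{eq:step}.

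\emph{The linear part.} Put $E=SS^*-1$. Then $E=\zeta e_je_i^*+\bar\zeta e_ie_j^*$ if $i\ne j$, and $E=-e_ie_i^*$ if $i=j$. So $\E'E=-m^{-2}\cdot1$, and for every matrix $X$,
\[
\E'|\Tr XE|^2\le2\|X\|^2/m^2,\qquad\E'\Tr(X^*EXE)\le2|\Tr X|^2/m^2.
\]
We have $\Tr\Lambda X=\Tr X+\Tr XE$ and $\|\Lambda X\|^2=\Tr\big(X^*(1+E)X(1+E)\big)$. Hence, with $\|X\|_+^2=\|X\|^2+|\Tr X|^2$,
\begin{equation}\label{eq:Lambda}
\E'\|\Lambda X\|_+^2\le(1+2/m^2)\|X\|_+^2.
\end{equation}

\emph{The remainder.} Since $R=K_{m-1}-\Lambda K$ has rank at most one, $|\Tr R|\le\|R\|\le6$. Call a pair $i\ne j$ \emph{heavy} if $|K_{ij}|^2>\frac12$. There are at most $2\|K\|^2$ heavy pairs, and they satisfy $k_ik_j\ge\frac12$. For the other pairs $i\ne j$ we have $|w|\le C$. So $\|R\|\le Ck_ik_j$ whenever $i\ne j$. For $i=j$, the matrix $R$ has mean zero in $\zeta$, and its second moment is $1-|1+K_{ii}|^2\le k_i^2$. As $\|K\|^2\le2|T|$,
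\begin{equation}\label{eq:R2}
\E'\|R\|^2\le C(1+|T|^2)/m^2.
\end{equation}
For $i\ne j$, we have $\Tr R=w\big((K^2)_{ij}+\zeta K_{ij}^2+\bar\zeta K_{ii}K_{jj}\big)$. Its mean in $\zeta$ is $K_{ii}K_{jj}$ if the pair is not heavy. Thus
\begin{equation}\label{eq:TrR}
\E'\Tr R=\big(T^2+\mathcal O(|T|)\big)/m^2.
\end{equation}

Next, $\Tr((\Lambda X)^*R)=w\,e_i^*K(1+E)X^*(1+E)Ke_j$. This has mean zero if $i=j$, and it is $\mathcal O(\|X\|)$ for a heavy pair. For the remaining pairs, the term without $E$ has mean zero. The other terms are at most $Ck_ik_j(x_i+x_j)$, where $x_i=\|Xe_i\|+\|X^*e_i\|$. Summing over $(i,j)$ with the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
|\E'\Tr((\Lambda X)^*R)|\le Cm^{-3/2}\|K\|^2\|X\|.
\end{equation}

\emph{The trace.} The increment of $T$ is $\delta=-\Tr KE-\Tr R$, which is bounded. By \eqref{eq:R2} and \eqref{eq:TrR},
\[
\E'\delta=\frac{-T^2+\mathcal O(|T|)}{m^2},\qquad\E'|\delta|^2\le\frac{C(1+|T|^2)}{m^2}.
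\]
The term $-T^2$ has a favorable sign, because $\re(\overline TT^2)=|T|^2\re T\ge0$. Hence
\[
\E'|T+\delta|^4\le|T|^4+4|T|^2\re(\overline T\,\E'\delta)+C(1+|T|^2)\E'|\delta|^2\le|T|^4+\frac{C(1+|T|^4)}{m^2}.
\]
Iterating from $n$ down to $m$ proves the first claim.

\emph{The error.} Let $X=K_m-\widehat K_m$. The error at the next step is $\Lambda X+R$. By \eqref{eq:R2} and \eqref{eq:TrR},
$|\E'(\overline{\Tr\Lambda X}\,\Tr R)|\le C(1+|T|^2)\|X\|_+/m^2$. Together with \eqref{eq:Lambda}, \eqref{eq:R2} and \eqref{eq:cross}, this gives
\[
\E'\|\Lambda X+R\|_+^2\le\|X\|_+^2+Cm^{-3/2}\big(\|X\|_+^2+1+|T|^4\big).
\]
The error vanishes for $m=n$, so the second claim follows by iteration.
\end{proof}

\subsection{Limit of the linear part}

Fix $m$. Let $(p_0,\dots,p_m)$ be uniform on the simplex, and put $\pp=\operatorname{diag}(p_1,\dots,p_m)$. Let $\nu_p$ be the law of the row vector which equals $0$ with probability $p_0$, and $\zeta e_a^*$ with probability $p_a$, where $\zeta$ is a uniform phase.

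Given $p$, take independent row vectors $(\psi_x)_{x\in\mathcal B}$. For a site, $\psi_x$ has law $\nu_p$. For a mode, $\psi_x$ is centered circular Gaussian with $\E\psi_x^*\psi_x=\pp$. Let $G$ be an independent $m\times m$ GUE matrix with $\E|G_{ab}|^2=1$. Set
\begin{equation}\label{eq:Y}
Y_m(\omega)=\sum_{x,y\in\mathcal B}(W-1)_{xy}(\psi_x^*\psi_y-\delta_{xy}\pp)+\ii\sqrt t\,\pp^{1/2}G\pp^{1/2}-\tfrac12\big(\|W-1\|^2+t\big)\pp.
\end{equation}
The matrices $\psi_x^*\psi_y-\delta_{xy}\pp$ are orthogonal in $L^2$, with squared norms at most $2$. So the series converges in $L^2$, uniformly in $m$.

Suppose that $V_n\to\omega$. Replacing $V_n$ with $N_nV_nN_n'$ does not change the law of $[V_n]$. Condition (c) then gives $\Tr(V_n-1)=o(\sqrt n)$. Multiplying $V_n$ by a phase $1+o(n^{-1/2})$ makes this trace real and preserves (c). We may thus assume that $N_n=N_n'=1$ and
\begin{equation}\label{eq:norm}
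\Tr(V_n-1)=-\tfrac12\|V_n-1\|^2\longrightarrow-\tfrac12\big(\|W-1\|^2+t\big).
\end{equation}

\begin{lem}\label{lem:sketch}
Under these assumptions, $\widehat K_m$ converges in law to $Y_m(\omega)$ as $n\to\infty$, for each fixed $m$.
\end{lem}

\begin{proof}
We have $\Psi_m(M_k)=\Psi_{k-1}(M_k)\Psi_m(M_{k-1})$, and the last row of $M_k$ is independent of $M_{k-1}$. So for $k>m$, the $k$-th row of $\Psi_m(M)$ is set to zero with probability $1/k$. Otherwise it is a uniformly chosen earlier row times a uniform phase. This is a P\'olya urn with $m+1$ colors of initial weight one. Hence these rows can be realized as independent variables of law $\nu_p$, given $p$.

The first $m$ rows and columns of $K_n$ have expected squared norm $\mathcal O(m/n)$. By orthogonality, we may therefore replace the first $m$ rows of $\Psi_m(M)$ with further samples from $\nu_p$, at a cost $o(1)$ in $L^2$. The conjugation by $N'$ can then be dropped. It remains to study
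\[
q(V_n-1)+\Tr(V_n-1)\,\pp,\qquad q(X)=\Psi^*X\Psi-(\Tr X)\pp,
\]
where the $n$ rows of $\Psi$ are independent with law $\nu_p$. The second term converges by \eqref{eq:norm}.

We work given $p$. We have $\E\|q(X)\|^2\le2\|X\|^2$, and this also holds for Gaussian rows with the same covariance. By (c), it is enough to prove that for each $r$,
\[
\big((x^{(n)*}\Psi)_{x\in\mathcal B_r},\ q(H_n)\big)\xrightarrow{d}\big((\psi_x)_{x\in\mathcal B_r},\ \sqrt t\,\pp^{1/2}G\pp^{1/2}\big).
\]
Delete from the modes and from $H_n$ the coordinates occupied by the sites of $\mathcal B_r$. By (a) and (b), this costs $o(1)$. The site variables are now independent of the rest and have the required law.

The rest is a vector of multilinear polynomials of degree at most two in the rows of $\Psi$, since $H_n$ has zero diagonal. We apply Lindeberg's replacement method, as in \cite{MOO}. For a smooth test function, replacing the $k$-th row with a Gaussian one costs $\mathcal O(I_k^{3/2})$, where
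\[
I_k=\|H_ne_k\|^2+\sum_{\text{modes }x\in\mathcal B_r}|x^{(n)}_k|^2.
\]
As $\sum_kI_k$ is bounded and $\max_kI_k\to0$, we may take all these rows Gaussian.

Compress $H_n$ to the orthogonal complement of the modes of $\mathcal B_r$. This changes it by $\mathcal O(\sqrt r\|H_n\|_\op)$, and makes $q(H_n)$ independent of the mode variables. By unitary invariance, $q(H_n)$ now has the law of $\sum_kh_k(g_k^*g_k-\pp)$, with independent Gaussian rows $g_k$. Here $\max_k|h_k|\to0$ and $\sum_kh_k^2\to t$. The matrices $g_k^*g_k-\pp$ have the covariance of $\pp^{1/2}G\pp^{1/2}$, so the central limit theorem concludes.
\end{proof}

\subsection{End of the proof}

The following deterministic lemma is proved in the Appendix.

\begin{lem}\label{lem:compact}
If $\Delta(V_n)$ is bounded, then a subsequence of $(V_n)$ converges to a reduced parameter. Every parameter is the limit of some sequence.
\end{lem}

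Let $V_n\to\omega$, and let $(U_m)$ follow a subsequential projective limit of $[V_n]$. The distance $d_2$ is lower semicontinuous for convergence in law. So Lemmas~\ref{lem:lin} and~\ref{lem:sketch} give
\begin{equation}\label{eq:char}
d_2\big(U_m,\ M_m(1+Y_m(\omega))\big)\le C_\omega\,m^{-1/4},
\end{equation}
with $M_m$ independent of $Y_m(\omega)$.

If two bi-invariant laws satisfy \eqref{eq:char}, then by Lemma~\ref{lem:contr} their $L$-th marginals are at distance at most $2C_\omega m^{-1/4}$ for every $m\ge L$. They are therefore equal. Call this law $\mu_\omega$, and put $\tau^\omega=\tau_{\mu_\omega}$. We have proved:
\begin{equation}\label{eq:projconv}
\text{if }V_n\to\omega,\text{ then }[V_n]\text{ converges projectively to }\mu_\omega.
\end{equation}

Point (i) of Theorem~\ref{thm:limits} follows from Corollary~\ref{cor:transfer}. Point (ii) and the last assertion follow from Lemma~\ref{lem:compact}. Point (iii) follows from Proposition~\ref{prop:haar}, Corollary~\ref{cor:transfer} and the classical limit theorem for Haar unitary matrices.\qed

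\section{Fluctuations of the counting function. Proof of Theorem~\ref{thm:clt}}\label{sec:count}

Take $V_n\to\omega$, normalized as in \eqref{eq:norm}, and use the coupling \eqref{eq:coupling}. Constants may now depend on the sequence, but not on $n$ or $A$.

Let $\mathcal L_U(\theta)=\sum_z\im\log(1-\ee^{-\ii\theta}z)$, where $z$ runs over the eigenvalues of $U$ and the logarithm is principal. With $\theta=2\pi A/n$,
\[
\mathsf N_U(A):=\tau(U)((0,A])=A+\frac{\mathcal L_U(\theta)-\mathcal L_U(0)}\pi.
\]
As in \cite{BHNY}, the Schur complement formula gives
\[
\mathcal L_U(\theta)=\sum_{m=1}^n\xi_m(\ee^{-\ii\theta}U),\qquad\xi_m(U)=\im\log\big(1-(\Upsilon_mU)_{mm}\big).
\]
The branches agree because both sides extend continuously to the convex set of strict contractions and vanish at $0$.

For every $\theta$, the variables $\xi_m(\ee^{-\ii\theta}U)$ and $\xi_m(\ee^{-\ii\theta}M)$ are $\mathcal F_{m-1}$-measurable and have mean zero given $\mathcal F_m$. Terms with different indices $m$ are therefore orthogonal. Given $\mathcal F_m$, the pair $(\xi_m(U),\xi_m(M))$ has the law of
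\begin{equation}\label{eq:incr}
\big(\im\log(1-\zeta(1+K_m)_{ij}),\ \im\log(1-\zeta\delta_{ij})\big).
\end{equation}

\subsection{Proof of point (i)}

Expand \eqref{eq:incr} in powers of $\zeta$. We get $\E\,\xi_m(M)^2=\pi^2/(12m)$. Using $\sum_k\min(k^2s^2,4)/k^2\le Cs$ for the diagonal entries, and then Lemma~\ref{lem:lin}, we also get
\begin{equation}\label{eq:shift}
\E(\xi_m(U)-\xi_m(M))^2\le\frac C{m^2}\,\E\Big(\|K_m\|^2+\sum_i|(K_m)_{ii}|\Big)\le Cm^{-3/2}.
\end{equation}
Let $\mathcal D=\mathcal L_U-\mathcal L_M$. The process $(\mathcal D,\mathcal L_M)$ is stationary in $\theta$. For all $\theta,\theta'$,
\[
\E\,\mathcal D(\theta)^2\le C,\qquad|\E\,\mathcal D(\theta)\mathcal L_M(\theta')|\le C\sum_mm^{-3/4}m^{-1/2}\le C.
\]
So $\mathsf N_U(A)-\mathsf N_M(A)$ is centered, and both its variance and its covariance with $\mathsf N_M(A)$ are bounded.

Given the cycle lengths $\ell$, the variable $\mathsf N_M(A)-A$ is a sum of independent centered Bernoulli variables with parameters $\{A\ell/n\}$. Its fourth moment is thus bounded in $n$, for fixed $A$. Pass to a joint limit in law as $n\to\infty$. We obtain a coupling of $\tau^\omega((0,A])$ and $\widetilde\tau_\infty((0,A])$ with a centered difference satisfying the same bounds. Finally,
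\[
\Var\widetilde\tau_\infty((0,A])=\int_0^1\{Ay\}(1-\{Ay\})\frac{\mathrm dy}y=\frac16\log A+\mathcal O(1).
\]
Point (i) now follows from Proposition~\ref{prop:known}.

\subsection{Proof of point (ii)}

By point (i), no $\tau^\omega$ is the sine process. With Theorem~\ref{thm:limits}, this proves the second equivalence.

If $\Delta(V_n)\to0$, then by \eqref{eq:dist} the sequence $(V_n)$ converges to the same parameter as the sequence of identity matrices. The limit is then $\widetilde\tau_\infty$.

For the converse, it is enough to take $V_n\to\omega$ with $\inf_n\Delta(V_n)>0$, and to show that $\tau^\omega$ and $\widetilde\tau_\infty$ have different laws. There is $m_0$ such that $\kappa=\E_{\mu_\omega}\Delta(U_{m_0})>0$. Otherwise the first bound of Lemma~\ref{lem:Delta}, with $n\to\infty$ and then $m\to\infty$, would force $\Delta(V_n)\to0$.

By stationarity, for $A\in\R$ and $\theta=2\pi A/n$,
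\begin{multline}\label{eq:vardiff}
\frac{\pi^2}2\big(\Var\mathsf N_M(|A|)-\Var\mathsf N_U(|A|)\big)\\
=\big(\E\mathcal L_M(0)^2-\E\mathcal L_U(0)^2\big)+\E\,\mathcal D(0)\mathcal D(\theta)+\E\,\mathcal D(0)\big(\mathcal L_M(\theta)+\mathcal L_M(-\theta)\big).
\end{multline}
By \eqref{eq:incr}, the first term equals
\[
\sum_{m\le n}\frac1{2m^2}\,\E\sum_{i,j}\sum_{k\ge1}\frac{|(U_m)_{ij}|^2-|(U_m)_{ij}|^{2k}}{k^2}\ \ge\ \frac{\E\Delta(U_{m_0})}{8m_0^2}.
\]

Average \eqref{eq:vardiff} against the density $B^{-1}(1-|A|/B)_+$. This density has a non-negative Fourier transform, so the second term has a non-negative average.

For the third term, note that $\xi_m(\ee^{-\ii\theta}M)$ vanishes unless $m$ is the least element of its cycle. In that case it is a bounded function of $A$, with mean zero and period $n/\ell$, where $\ell$ is the length of the cycle. Its average is thus $\mathcal O(\min(1,n/(B\ell)))$. The length of the cycle containing $m$ is uniform on $\{1,\dots,n\}$, so this average has $L^2$ norm $\mathcal O(B^{-1/2})$. That norm is also $\mathcal O(m^{-1/2})$. By \eqref{eq:shift}, the average of the third term has modulus at most
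\[
C\sum_mm^{-3/4}\min(m^{-1/2},B^{-1/2})\le CB^{-1/4}.
\]

Let $n\to\infty$, using Fatou's lemma for $\mathsf N_U$ and uniform integrability for $\mathsf N_M$. The average of $\Var\widetilde\tau_\infty((0,|A|])-\Var\tau^\omega((0,|A|])$ is at least $\kappa/(4\pi^2m_0^2)-CB^{-1/4}$. This is positive for $B$ large, so the two laws differ.\qed

\section{Extreme bi-invariant measures. Proof of Theorem~\ref{thm:extreme}}\label{sec:extreme}

The laws $\mu_\omega$ were constructed in Section~\ref{sec:near}, and the convergence of $\tau(U_m)$ is Corollary~\ref{cor:transfer}. For the classification we follow Vershik's ergodic method, as in \cite{OV}.

Let $\mu$ be bi-invariant. Let $\mathcal I_m$ be the $\sigma$-algebra of events invariant under left and right multiplication by $\G_m$, and let $\mathcal I=\bigcap_m\mathcal I_m$. The law $\mu$ is extreme if and only if $\mathcal I$ is trivial. Given $\mathcal I_m$, the matrix $U_m$ is uniform on its double coset. By the reverse martingale theorem, for almost every realization $(V_m)$ of $\mu$, the sequence $[V_m]$ converges projectively to the conditional law given $\mathcal I$.

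By Proposition~\ref{prop:haar}, Lemma~\ref{lem:compact} and \eqref{eq:projconv}, this conditional law is the Haar measure or some $\mu_\omega$ with $\omega$ reduced. So $\mu$ is a mixture of these laws, and it is one of them if it is extreme.

Conversely, under the Haar measure $\E Q(U_m)\le2$. Hence $\Delta(U_m)\to\infty$ almost surely along a subsequence, and the conditional law is the Haar measure. For $\mu_\omega$, extremality follows in the same way from the next lemma.

\begin{lem}\label{lem:typical}
Under $\mu_\omega$, almost surely $U_m\to\omega$ along some deterministic subsequence. This subsequence may be chosen inside any given one.
\end{lem}

\begin{proof}
By \eqref{eq:char}, we can enlarge the probability space so that $M_m^{-1}U_m-1-Y_m(\omega)\to0$ in $L^2$. In \eqref{eq:Y} take $x^{(m)}=\psi_x^*$, and let $H_m$ be the off-diagonal part of $\sqrt t\,\pp^{1/2}G\pp^{1/2}$.

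With probability tending to one, $\max_ap_a\le C(\log m)/m$ and $\|G\|_\op\le C\sqrt m$. So (a) and (b) hold in probability. Moreover $\|\pp\|$ and the norm of the diagonal of $\pp^{1/2}G\pp^{1/2}$ tend to zero in probability.

The series in \eqref{eq:Y} converges in $L^2$ uniformly in $m$. With (a), this shows that for each $r$, the norm in (c) converges in probability to
$\big(\sum_{(x,y)\notin\mathcal B_r^2}|(W-1)_{xy}|^2\big)^{1/2}$.
It remains to extract a subsequence along which these countably many convergences are almost sure.
\end{proof}

This proves (i). By Lemma~\ref{lem:typical} and \eqref{eq:projconv}, $\mu_\omega=\mu_{\omega'}$ if and only if some sequence converges to both $\omega$ and $\omega'$. Point (ii) is then the following lemma, proved in the Appendix.

\begin{lem}\label{lem:unique}
Two reduced parameters are limits of a common sequence if and only if they are equivalent.
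\end{lem}

For (iii), conjugate $U^{(n)}$ by an independent Haar element of $\G_n$. This preserves the spectrum and makes the matrix bi-invariant. Extract a projective limit $\mu$. By Corollary~\ref{cor:transfer}, the limiting process is $\tau_\mu$. Its law is the limit of the laws of $\tau(U_m)$ under $\mu$, so (i) expresses it as the announced mixture.\qed

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:Delta}}

Close $V\in\UU(m)$ along a uniform $(i,j,\zeta)$. Write $\Delta=\Delta(V)$, $P_{kl}=|V_{kl}|^2$, $r_i=\sum_lP_{il}^2$ and $c_j=\sum_kP_{kj}^2$. We claim that
\begin{equation}\label{eq:Dstep}
\Delta-\Delta(V')=(1-r_i)(1-c_j)+Z_1+Z_2,\qquad\E Z_1=0,\quad\E Z_1^2+\E|Z_2|\le\frac{C\Delta}{m^2},
\end{equation}
with $Z_1,Z_2$ bounded by an absolute constant.

Put $a=V_{ij}$, $p=|a|^2$ and $s=1-p$. Let $X$ be the matrix with entries $P_{kl}V_{kl}$. Since $P$ is doubly stochastic, $\|X\|_\op\le1$. Also $\|V-X\|^2\le\Delta$. Let $\sum'$ denote summation over $k\ne i$, $l\ne j$, and set
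\[
A=\sum{}'V_{il}\overline{X_{kl}}V_{kj},\qquad B=\sum{}'X_{il}\overline{V_{kl}}X_{kj},\qquad\Gamma=\sum{}'P_{il}P_{kl}P_{kj}.
\]
Expanding the fourth powers in \eqref{eq:close} gives
\[
\Delta-\Delta(V')=1-r_i-c_j+p^2+|w|^4(r_i-p^2)(c_j-p^2)+4\re(wA)+4\re(w|w|^2B)+\mathcal O(|w|^2\Gamma).
\]

\emph{Pairs with $p\le\frac12$.} The sum of $p$ over these pairs is at most $2\Delta$. We have $w=\zeta(1+\mathcal O(|a|))$ and $|w|^4=1+4\re(\zeta a)+\mathcal O(p)$. So we can take
\[
Z_1=4\re\big(\zeta(r_ic_ja+A+B)\big),\qquad Z_2=\mathcal O(p+|A|^2+|B|^2+\Gamma).
\]
Here $\sum_{i,j}\Gamma=\sum_{k,l}P_{kl}(1-P_{kl})^2\le\Delta$. Restoring the terms with $k=i$ or $l=j$ gives
\[
A=(VX^*V-V)_{ij}+\mathcal O(|a|),\qquad B=(XV^*X-V)_{ij}+\mathcal O(|a|).
\]
Both matrices in parentheses have norm at most $2\sqrt\Delta$. So these pairs satisfy the bounds in \eqref{eq:Dstep}.

\emph{Pairs with $p>\frac12$.} The sum of $s$ over these pairs is at most $2\Delta$. If $s=0$, all terms in \eqref{eq:Dstep} vanish. Otherwise $|w|s\le2$, the mean of $|w|^2$ in $\zeta$ is $1/s$, and $|A|\le s$. Take $Z_1=4\re(wA)$, whose second moment is at most $16s$.

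The numbers $wV_{kj}V_{il}$ are bounded by $2$, and their squared moduli sum to $|w|^2s^2$. Since $r_i,c_j\in[p^2,1]$, we get $Z_2=\mathcal O(s+|w|^2s^2)$, which has mean $\mathcal O(s)$. This proves \eqref{eq:Dstep}.

Let $D=\Delta-\Delta(V')$, and let $C_0\ge1$ be an absolute bound for $|D|$. The mean of $(1-r_i)(1-c_j)\in[0,1]$ is $\Delta^2/m^2$. Hence
\[
\E D\le\frac{\Delta^2+C\Delta}{m^2},\qquad\E D^2\le\frac{C(\Delta^2+\Delta)}{m^2}.
\]
With $g=g(V)$ we have $|gD|\le\frac12$, so
\[
\E\,g(V')=\E\frac g{1-gD}\le g+g^2\,\E D+2g^3\,\E D^2\le g+\frac{1+Cg}{m^2}.
\]
Iterating gives the first inequality of the lemma. The second follows from it, because on $\UU(m)$,
\[
g-\frac1{m+2C_0}\ge\frac Q{(m+2C_0)^2}.\tag*{\qedsymbol}
\]

\subsection*{Proof of Lemma~\ref{lem:compact}}

Choose $N_n\in\G_n$ minimizing the norm of $K_n=N_nV_n-1$. By \eqref{eq:dist} this norm is bounded. The diagonal of $N_nV_n$ is non-negative, so $|(K_n)_{ii}|=k_i^2/2$, where $k_i=\|K_ne_i\|$. After a conjugation, the $k_i$ are decreasing, so $k_i\le C/\sqrt i$.

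Diagonalize $K_n=\sum_a\kappa_{n,a}u_{n,a}u_{n,a}^*$, with $|\kappa_{n,a}|$ decreasing in $a$. Along a subsequence, $\kappa_{n,a}\to\kappa_a$ for each $a$, the vector $u_{n,a}$ converges coordinatewise to some $s_a\in\ell^2(\mathbb N)$, and $\|K_n\|^2\to\sum_a|\kappa_a|^2+t$ for some $t\ge0$.

Consider the indices $a$ with $\kappa_a\ne0$. Since $|\kappa_{n,a}u_{n,a}(i)|\le k_i$, the vectors $f_{n,a}=u_{n,a}-(s_a(i))_{i\le n}$ tend to zero uniformly. Their inner products tend to $\delta_{ab}-\langle s_a,s_b\rangle$. Let $\mathcal E$ be a Hilbert space spanned by vectors $f_a$ with these inner products. The vectors $u_a=s_a\oplus f_a$ are orthonormal. We set $W=1+\sum_a\kappa_au_au_a^*$.

Represent the site $i$ by $e_i$. Choose the modes by the Gram--Schmidt process applied to $(f_a)$. Each mode is a finite combination of the $f_a$, and we represent it by the same combination of the $f_{n,a}$. Then (a) holds, and $\sum_{x\in\mathcal B_r}\langle x,u_a\rangle x^{(n)}$ approximates $u_{n,a}$ as $n\to\infty$ and then $r\to\infty$.

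Let $a_n\to\infty$ so slowly that $\sum_{a\le a_n}|\kappa_{n,a}-\kappa_a|^2\to0$. Let $K_n'$ be the part of $K_n$ with indices $a>a_n$. Then (b) and (c) hold with $K_n'$ in place of $\ii H_n$. Moreover $\|K_n'+K_n'^*\|=\|K_n'^*K_n'\|\to0$.

The diagonal of $K_n'$ tends to zero in $\ell^2$. Indeed, its first $\rho$ entries tend to zero for each fixed $\rho$. Beyond $\rho$, the diagonal of $K_n$ has squared norm at most $C/\rho$. If $\rho$ exceeds the sites of $\mathcal B_r$, the diagonal of the finite sum in (c) tends to zero in $\ell^2$ beyond $\rho$. So we may take for $H_n$ the off-diagonal part of $(K_n'-K_n'^*)/2\ii$.

Delete the sites fixed by $W$. The resulting parameter is reduced. First, a fixed vector of $\mathcal E$ is orthogonal to all the $f_a$, so it is zero. Second, $W_{ii}\ge0$, so no diagonal coefficient of modulus one remains. Third, if $|W_{ij}|=1$ with $i\ne j$, then $W_{ii}=W_{jj}=0$. Exchanging and rephasing the rows $i,j$ of $N_nV_n$ would then increase the real part of its trace for large $n$, contradicting the choice of $N_n$.

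Finally, let $\omega$ be given. Represent the elements of $\mathcal B_{\lfloor n/2\rfloor}$ by orthonormal vectors: coordinate vectors in the first half of the indices for the sites, and Fourier vectors on the second half for the modes. Let $H_n$ be $\sqrt{t/2n}$ times the adjacency matrix of the $n$-cycle, and put
\[
A_n=1+\ii H_n+\sum_{x,y\in\mathcal B_{\lfloor n/2\rfloor}}(W-1)_{xy}x^{(n)}y^{(n)*}.
\]
Then $\|A_n^*A_n-1\|\to0$. The unitary polar factor of $A_n$ is thus within $o(1)$ of $A_n$, and it converges to $\omega$.\qed

\subsection*{Proof of Lemma~\ref{lem:unique}}

Suppose that $\omega$ and $\omega'$ are equivalent, and let $V_n\to\omega$. Conjugation by $N\oplus O$ only changes the representing vectors. So we may assume that $W'=W(D\oplus1)$, where $D$ permutes and rephases the sites. Since $\|D-1\|<\infty$, only finitely many sites are permuted. Let $D_n\in\G_n$ act like $D$ on the representatives of the sites of $\mathcal B_{r_n}$, and trivially elsewhere, with $r_n\to\infty$ slowly. Replacing $N_n'$ with $N_n'D_n$ shows that $V_n\to\omega'$.

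Conversely, let $V_n$ converge to two reduced parameters $\omega$ and $\omega'$. We may assume that the normalizing matrices are trivial for $\omega$, and we call them $N_n,N_n'$ for $\omega'$.

Work in the ultraproduct of the Hilbert spaces $\C^n$ along a non-principal ultrafilter. Call a vector \emph{flat} if it is the class of a sequence whose supremum norm tends to zero along the ultrafilter. Flat vectors are orthogonal to the classes of coordinate vectors, and two such classes are proportional or orthogonal. The representing vectors define isometries $J,J'$ into the ultraproduct. The limiting operators satisfy
\[
V=1+J(W-1)J^*,\qquad NVN'=1+J'(W'-1)J'^*.
\]
Put $J_1=N^{-1}J'$, $J_2=N'J'$ and $\Pi=1-JJ^*$. Then $VJ_2=J_1W'$ and $\Pi V=\Pi$, so
\begin{equation}\label{eq:inter}
\Pi J_2=\Pi J_1W'.
\end{equation}
The matrices $N_n^{-1}-N_n'$ have bounded Hilbert--Schmidt norm and at most two non-zero entries in each row. Their limit therefore vanishes on flat vectors. Hence $J_1=J_2$ on $\mathcal E'$.

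The projection $\Pi$ either fixes or kills each coordinate vector. Suppose that $\Pi J_2y\ne0$ for a site $y$ of $\omega'$. Then $e=J_2y$ is fixed by $\Pi$, and \eqref{eq:inter} gives $\langle J_1^*e,W'y\rangle=1$. But $J_1^*e$ is zero or a site times a phase, and $\omega'$ is reduced. This is a contradiction. So $\Pi J_2$ vanishes on the sites. The same argument with $W'^{-1}$ applies to $\Pi J_1$.

Thus $F=\Pi J_1=\Pi J_2$ vanishes on the sites and satisfies $F=FW'$. The range of $F^*$ lies in $\mathcal E'$ and consists of fixed vectors of $W'$, so $F=0$. The ranges of $J_1$ and $J_2$ are therefore contained in that of $J$. Exchanging the roles of $\omega$ and $\omega'$ gives the reverse inclusions.

It follows that $J^*J_1$ and $J^*J_2$ are unitary. They send sites to multiples of sites, they send $\mathcal E'$ to $\mathcal E$, and they agree on $\mathcal E'$. Also $W=(J^*J_1)W'(J^*J_2)^{-1}$. It remains to show that $t=t'$.

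For a unitary matrix $1+K$,
\[
\Delta(1+K)=2\|K\|^2-\sum_i\big(|1+K_{ii}|^4-1-4\re K_{ii}\big)-\sum_{i\ne j}|K_{ij}|^4.
\]
Both sums are Lipschitz in $K$ on bounded sets for $\|\cdot\|$. In (c), neither $H_n$ nor the terms involving a mode contribute to their limits, because their entries tend to zero in $\ell^4$ and their diagonals tend to zero in $\ell^2$. Hence
\[
\lim_{n\to\infty}\Delta(V_n)=2t+4\sum_{\text{modes }x}(1-\re W_{xx})+\sum_{\text{sites }x}\Big(1-\sum_{\text{sites }y}|W_{xy}|^4\Big).
\]
By the relation just found, the last two terms are the same for $W$ and $W'$. So $t=t'$.\qed

\end{document}
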